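\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cp}{\operatorname{Cap}}

\title[Quadratic Maps near a Critically Finite Map]{Quadratic Maps near a Critically Finite Map and the Conjectures of Alpan, Goncharov and \c{S}im\c{s}ek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compositions of the maps $T_n(x)=1+(x^2-1)/(2\g_n)$, $0<\g_n<1/4$, which may come arbitrarily close to the critically finite map $2x^2-1$. The points whose orbits stay in $[-1,1]$ form Goncharov's Cantor set $K(\g)$. Let $(a_j)$ be the recurrence coefficients of its equilibrium measure. We decide five conjectures of Alpan, Goncharov and \c{S}im\c{s}ek, and show that:
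\begin{enumerate}
\item There is a sequence $\g$ in $[1/6,1/4)$ for which $(a_j)$ is not asymptotically almost periodic.
\item For every $\g$, the Parreau--Widom condition is equivalent to each of the following: $K(\g)$ has positive length; $\liminf a_j>0$; the Widom factors, in $L^2$ or in the uniform norm, are bounded; the $L^2$ Widom factors are asymptotically almost periodic.
\item For every $\g$ we have $\lim a_{2^n}=\liminf a_j$, although $a_{2^n}$ need not be the least of $a_1,\dots,a_{2^n}$.
\item If $\g_n\to1/4$, then $(a_j)$ is asymptotically limit periodic, and it is limit periodic exactly when the Parreau--Widom condition fails.
\item For every $\g$ the sequence $(a_j)$ is limit periodic in the mean.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three subjects meet in this paper: orthogonal polynomials on Cantor sets, non--autonomous iteration of quadratic polynomials, and critically finite maps of an interval. We take them in turn.

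Let $K\subset\mathbb R$ be a non--polar compact set, symmetric about $0$, and let $\mu$ be its equilibrium measure. Attached to $K$ are
\begin{itemize}
\item the monic orthogonal polynomials $P_j$ of $\mu$,
\item the recurrence coefficients $a_j>0$, defined by $P_{j+1}=xP_j-a_j^2P_{j-1}$,
\item the Widom factors $W_j:=\|P_j\|_{L^2(\mu)}/\Cp(K)^j$,
\item the uniform Widom factors $W_j^\infty:=\min\|Q\|_{C(K)}/\Cp(K)^j\ge W_j$, where $Q$ runs over the monic polynomials of degree $j$.
\end{itemize}
A sequence is \emph{asymptotically almost periodic} if it is the sum of a Bohr almost periodic sequence, called its almost periodic limit, and a sequence tending to $0$. By a \emph{limit periodic} sequence we always mean a uniform limit of periodic sequences whose periods are powers of $2$.

The sequence $(a_j)$ is asymptotically almost periodic for finite unions of intervals \cite{Wi} and for homogeneous sets \cite{PY}. On the other hand, Volberg and Yuditskii \cite{VY} found Parreau--Widom sets which carry reflectionless Jacobi matrices that are not almost periodic. Recall that a regular set is \emph{Parreau--Widom} if the critical values of its Green function are summable. For sets of zero length the standard examples come from dynamics. Limit periodicity was established for the Julia set of $z^2-c$ with $c>3$ in \cite{BBM} (see also \cite{BGH}), and for sequences of polynomials with sufficiently large critical values in \cite{PVY}.

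The second subject provides a family which contains both sets of positive length and sets of zero length. Fix a sequence $\g=(\g_n)_{n\ge1}$ with
\begin{equation}\label{standing}
0<\g_n<1/4\quad\text{and}\quad\sum_n2^{-n}\log(1/\g_n)<\infty .
\end{equation}
Put $I:=[-1,1]$ and
$$
T_n(x):=1+\frac{x^2-1}{2\g_n},\qquad F_n:=T_n\circ\dots\circ T_1,\qquad K(\g):=\bigcap_{n\ge1}F_n^{-1}(I).
$$
Up to the affine map from $[0,1]$ onto $I$, this is the Cantor set introduced by Goncharov \cite{Go}. The points of $I$ which $T_n$ sends outside $I$ form the hole $(-\sqrt{\ep_n},\sqrt{\ep_n})$, where $\ep_n:=1-4\g_n$. Alpan and Goncharov \cite{AG2} (see also \cite[Theorem 2.1]{AGS}) proved that
\begin{equation}\label{PW}
K(\g)\text{ is Parreau--Widom}\iff\sum_n\sqrt{\ep_n}<\infty .
\end{equation}
They also proved in \cite{AG1} that if all $\g_n\le1/6$, then $K(\g)$ has zero length, $\liminf a_j=0$, and $(W_j)$ is unbounded.

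After a numerical study, Alpan, Goncharov and \c{S}im\c{s}ek \cite{AGS} made five conjectures about the coefficients and the Widom factors of $K(\g)$. They are Conjectures 3.1, 3.2, 3.3, 4.2 and 4.3 in the arXiv version of their paper.
\begin{itemize}
\item[(C1)] $a_{2^n}=\min_{j\le2^n}a_j$, and in particular $\liminf a_{2^n}=\liminf a_j$.
\item[(C2)] $K(\g)$ has positive length iff $\sum\sqrt{\ep_n}<\infty$ iff $\liminf a_j>0$.
\item[(C3)] For every $\g$, the sequence $(a_j)$ is asymptotically almost periodic, and the frequency module of its limit is the group $\mathbb D$ of dyadic rationals modulo $1$.
\item[(C4)] $K(\g)$ is Parreau--Widom iff $(W_j)$ is bounded iff $(W_j^\infty)$ is bounded.
\item[(C5)] $(W_j)$ is asymptotically almost periodic iff $K(\g)$ is Parreau--Widom, and then the frequency module of its limit contains $\mathbb D$.
\end{itemize}
To our knowledge these have remained open, and we decide all five. We do not discuss the questions on spacing of zeros and on dimension that close \cite{AGS}. Our first result is that (C3) is false.

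\begin{theorem}\label{tA}
There exists a sequence $\g$ with $1/6\le\g_n<1/4$ for all $n$ such that $(a_j)$ is not asymptotically almost periodic.
\end{theorem}

Conjectures (C2), (C4), (C5) and the second half of (C1) are true. The first half of (C1) is false, as Remark~\ref{rC1} shows.

\begin{theorem}\label{tB}
For every $\g$ satisfying \eqref{standing} the following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_n\sqrt{\ep_n}<\infty$.
\item[(b)] $K(\g)$ has positive Lebesgue measure.
\item[(c)] $\liminf a_j>0$.
\item[(d)] $(W_j)$ is bounded.
\item[(e)] $(W_j^\infty)$ is bounded.
\item[(f)] $(W_j)$ is asymptotically almost periodic.
\end{enumerate}
If they hold, then $(a_j)$ and $(W_j)$ are asymptotically limit periodic with frequency module $\mathbb D$, and $(a_j)$ is not almost periodic. Whether or not they hold,
$$
\lim_{n\to\infty}a_{2^n}=\liminf_{j\to\infty}a_j .
$$
\end{theorem}

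The next two theorems describe what survives of (C3). In the first, no rate of convergence and no monotonicity are assumed.

\begin{theorem}\label{tC}
If $\g_n\to1/4$, then $(a_j)$ is asymptotically limit periodic with frequency module $\mathbb D$. It is limit periodic if and only if $\sum_n\sqrt{\ep_n}=\infty$.
\end{theorem}

\begin{theorem}\label{tD}
For every $\g$ satisfying \eqref{standing} and every $\eta>0$ there is a periodic sequence $(b_j)$, whose period is a power of $2$, such that the set $\{j:|a_j-b_j|>\eta\}$ has upper density at most $\eta$.
\end{theorem}

Thus the Fourier--Bohr coefficients of $(a_j)$ always exist and vanish off $\mathbb D$. This agrees with the power spectra computed in \cite{AGS}.

The third subject offers a parallel. The maps $T_n:T_n^{-1}(I)\to I$ have full branches and negative Schwarzian derivative, and at $\g_n=1/4$ they become the critically finite map $2x^2-1$. Atnip and Urba\'nski \cite{AU} studied random compositions of maps whose critical values lie at the endpoints of the interval. Their guiding idea is that the inverse branches of all compositions then have uniformly bounded distortion in the interior, with no expansion assumed. What remains is to account for the mass which gathers at the endpoints, and they do so by means of truncated systems and an admissibility condition.

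We use none of their theorems, but a similar division between interior and endpoints appears here for the transfer operator with weight $|T'|^{-2}$. For this weight the control of distortion takes an exact form: the operator preserves the cone spanned by the functions $1/|v-x|$ with $v\notin I$. In the autonomous case this structure was found by Levin, Sodin and Yuditskii \cite{LSY}, and it was applied to Jacobi matrices more recently in \cite{ELY}. The mass near the endpoints is measured by a single number, $P_j(1)/P_{j+1}(1)$. When this number stays bounded, $a_j$ forgets the high binary digits of $j$, which leads to Theorem~\ref{tC}. When it is allowed to grow, it can carry one bit of information through arbitrarily many steps of the iteration, which leads to Theorem~\ref{tA}.

\section{Preliminaries on the Orthogonal Polynomials of $K(\g)$}\label{s2}

\subsection{The Setting}
In this section we also allow $\g_n=1/4$. Write
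$$
L_n:=\frac1{2\g_n},\qquad \xi_n:=L_n-1=\cosh\tau_n,\qquad s_n:=\sqrt{\ep_n}=\tanh(\tau_n/2),
$$
so that $T_n(x)=L_nx^2-\xi_n$. When only one map is involved we drop the index $n$.

A superscript $(k)$ marks the objects belonging to the shifted sequence $(\g_{k+n})_{n\ge1}$, and $c_k:=\Cp(K^{(k)})$. Since $K^{(k-1)}=T_k^{-1}(K^{(k)})$, the map $T_k$ pushes $\mu^{(k-1)}$ forward to $\mu^{(k)}$, and
\begin{equation}\label{cap}
c_{k-1}^2=c_k/L_k,\qquad c_k=\prod_{i>k}L_i^{-2^{k-i}}\in(0,1/2];
\end{equation}
see \cite[Chapters 5 and 6]{Ra} and \cite{Go}.

The variable $v$ always ranges over $[1,\infty)$, and we write $v=\cosh t$ with $t\ge0$. If $T(v)=\cosh t'$, then $\sinh(t'/2)=\cosh(\tau/2)\sinh t$. Hence
\begin{equation}\label{tprime}
2t\le t'\le2t+\tau .
\end{equation}
We shall often use the functions
$$
\id(v):=v,\qquad h(v):=e^{-t},\qquad e_q(v):=\sinh t+qe^{-t}\quad(q\ge0).
$$

\subsection{Ratios of Consecutive Polynomials}
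Put $a_0:=0$ and
$$
r_j(v):=P_{j+1}(v)/P_j(v),\qquad j\ge0 .
$$
Thus $r_0=\id$. The zeros of $P_j$ lie in $(-1,1)$, so $r_j$ is positive on $[1,\infty)$.

\begin{lemma}\label{lapriori}
The function $r_j(v)/v$ is nondecreasing, and $v-1/v\le r_j(v)\le v$. Moreover,
\begin{equation}\label{afromr}
a_j^2=\lim_{v\to\infty}v\big(v-r_j(v)\big),\qquad a_{j+1}^2=r_j(1)\big(1-r_{j+1}(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$ the recurrence reads $v-r_j=a_j^2/r_{j-1}$, which gives \eqref{afromr}. By interlacing and symmetry, $1/r_{j-1}(v)=\int v(v^2-x^2)^{-1}d\rho(x)$ for a probability measure $\rho$ on the zeros of $P_j$. So $v(v-r_j(v))$ is nonnegative and nonincreasing, and its value at $1$ is less than $1$. The remaining claims follow.
\end{proof}

For $\xi\ge1$, with $L=1+\xi$ and $T(v)=Lv^2-\xi$, define
$$
A_\xi r(v):=\frac{r(T(v))+r(\xi)}{Lv},\qquad B_\xi r(v):=\frac{v\,r(T(v))}{r(T(v))+r(\xi)} .
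$$
The operator $A_\xi$ is linear and positive, and it fixes $\id$. The next lemma recasts the classical renormalization relations of \cite{BBM}, \cite{BGH} and \cite{AG1} in terms of these operators.

\begin{lemma}\label{lrec}
For all $k\ge1$ and $j\ge0$,
$$
r^{(k-1)}_{2j}=A_{\xi_k}r_j^{(k)},\qquad r^{(k-1)}_{2j+1}=B_{\xi_k}r_j^{(k)},\qquad W^{(k-1)}_{2j}=W_j^{(k)} .
$$
Furthermore,
\begin{equation}\label{aformula}
L_1a_{2j+1}^2=r_j^{(1)}(\xi_1),\qquad L_1a_{2j}^2=\xi_1-r_j^{(1)}(\xi_1).
\end{equation}
\end{lemma}

\begin{proof}
We may take $k=1$. The polynomial $L^{-j}P_j^{(1)}\circ T$ is monic and even. It is orthogonal to odd polynomials by symmetry. It is orthogonal to even polynomials of lower degree because these are polynomials in $T$. So it equals $P_{2j}$. Together with \eqref{cap} this gives $W_{2j}=W_j^{(1)}$, and it also gives
\begin{equation}\label{prod}
r_{2j}\,r_{2j+1}=L^{-1}r_j^{(1)}\circ T .
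\end{equation}
Put $x=0$ in $xP_{2j+1}=P_{2j+2}+a_{2j+1}^2P_{2j}$. As the rational function $r_j^{(1)}$ is odd, we obtain the first formula in \eqref{aformula}. Dividing the same recurrence by $P_{2j}$ now gives $r_{2j}=A_\xi r_j^{(1)}$, and \eqref{prod} gives $r_{2j+1}=B_\xi r_j^{(1)}$. Finally, $\id-r_{2j}=A_\xi(\id-r_j^{(1)})$, so the second formula in \eqref{aformula} follows from \eqref{afromr}.
\end{proof}

Write $j=\sum_{k\ge1}d_k2^{k-1}$ with $d_k\in\{0,1\}$. We call $d_k$ the $k$th digit of $j$, and we put $j_k:=\lfloor j/2^k\rfloor$. Then $r^{(k-1)}_{j_{k-1}}$ is obtained from $r^{(k)}_{j_k}$ by applying $A_{\xi_k}$ if $d_k=0$, and $B_{\xi_k}$ if $d_k=1$. In particular, for $j<2^n$ the function $r_j$ is the image of $\id$ under a composition of $n$ such operators, and it depends only on $\xi_1,\dots,\xi_n$.

\subsection{A Contraction Property}
For positive functions $r,\tilde r$ on $[1,\infty)$ whose ratio is bounded away from $0$ and $\infty$, set
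$$
\Delta(r,\tilde r):=\frac{\sup(r/\tilde r)}{\inf(r/\tilde r)}-1 .
$$
Thus $\log(1+\Delta)$ is Hilbert's projective distance, as used by Birkhoff \cite{Bi}. If both functions obey the bounds of Lemma~\ref{lapriori}, then their ratio tends to $1$ at infinity, and so
\begin{equation}\label{Dpoint}
|r(v)-\tilde r(v)|\le v\,\Delta(r,\tilde r).
\end{equation}

\begin{lemma}\label{lcontr}
We have $\Delta(A_\xi r,A_\xi\tilde r)\le\Delta(r,\tilde r)$. If $r$ is nondecreasing, then
$$
\Delta(B_\xi r,B_\xi\tilde r)\le\big(1-B_\xi r(1)\big)\Delta(r,\tilde r).
$$
\end{lemma}

\begin{proof}
The first claim holds because $A_\xi$ is linear and positive. For the second, put $\phi:=r/\tilde r$. Up to a constant factor, $B_\xi r/B_\xi\tilde r$ equals
$$
(1-\kappa(v))\phi(T(v))+\kappa(v)\phi(\xi),\qquad\text{where}\quad\kappa(v):=\frac{r(T(v))}{r(T(v))+r(\xi)}\ge B_\xi r(1).
$$
The infimum of this function is at least $\inf\phi$. Its oscillation is at most $1-B_\xi r(1)$ times that of $\phi$.
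\end{proof}

\section{Estimates of the Transfer Operator}

Here we treat the case $\sum s_n=\infty$ of Theorem~\ref{tB}. Everything rests on the following inequality.

\begin{lemma}\label{lsuper}
$A_\xi h\le(1-s)h$.
\end{lemma}

\begin{proof}
By \eqref{tprime}, and since $(1-e^{-2t})(1-e^{-\tau})\ge0$,
$$
A_\xi h(v)\le\frac{e^{-2t}+e^{-\tau}}{L\cosh t}\le\frac{1+e^{-2t}}{2\cosh t}\cdot\frac{1+e^{-\tau}}{1+\cosh\tau}=e^{-t}\big(1-\tanh(\tau/2)\big).\qedhere
$$
\end{proof}

By Lemma~\ref{lapriori}, $0\le v-r_j^{(n)}(v)\le1/v\le2h(v)$. Therefore, if the digits $d_{k+1},\dots,d_n$ of $j$ all vanish, then
\begin{equation}\label{run}
0\le\id-r^{(k)}_{j_k}\le2h\prod_{k<i\le n}(1-s_i).
\end{equation}

\begin{proposition}\label{pdiv}
For every $n\ge1$, with $\Pi_n:=\prod_{i\le n}(1-s_i)$, we have
$$
a_{2^n}^2\le\Pi_n,\qquad W_{2^n-1}^2\ge\frac{2c_0^2}{\Pi_n},\qquad|K(\g)|^2\le\frac{\pi^2}2\,\Pi_n .
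$$
Consequently, if $\sum s_n=\infty$, then $a_{2^n}\to0$ and conditions {\rm(b)--(f)} of Theorem~\ref{tB} all fail.
\end{proposition}

\begin{proof}
The first bound follows from \eqref{run} and \eqref{afromr}, because $vh(v)\to1/2$. Next, Lemma~\ref{lrec} and \eqref{cap} give
$$
W_{2^n}^2=\big(W_1^{(n)}\big)^2=\frac{\xi_{n+1}}{L_{n+1}c_n^2}\ge2 .
$$
Since $W_{j-1}=c_0W_j/a_j$, the second bound follows.

For the third bound we identify $A_\xi$ with the dual of a transfer operator. Let $\rho$ be a finite symmetric measure on $I$. For $v>1$ put
$$
\hat\rho(v):=\int\frac{d\rho(x)}{v-x}=\int\frac{v\,d\rho(x)}{v^2-x^2}.
$$
For $\xi>1$ define another finite symmetric measure $\rho'$ by
$$
\int f\,d\rho':=2\int\sum_{T(x)=y}\frac{f(x)}{T'(x)^2}\,d\rho(y).
$$
If $T(x)=y$, then $T'(x)^2=4L(y+\xi)$ and $L(v^2-x^2)=T(v)-y$. Hence
$$
\widehat{\rho'}(v)=\int\frac{v\,d\rho(y)}{(y+\xi)(T(v)-y)}=\frac1{Lv}\int\Big(\frac1{T(v)-y}+\frac1{\xi+y}\Big)d\rho(y)=A_\xi\hat\rho(v).
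$$
Start from $d\rho=\pi^{-1}\sqrt{1-y^2}\,dy$, for which $\hat\rho=h$, and apply this construction with $T_n,\dots,T_1$ in turn. The total mass of a measure $\nu$ is $\lim_{v\to\infty}v\hat\nu(v)$. So Lemma~\ref{lsuper} gives
$$
2^n\int\sum_{F_n(x)=y}F_n'(x)^{-2}\,d\rho(y)\le\Pi_n/2 .
$$
Two applications of the Cauchy--Schwarz inequality now yield
$$
|F_n^{-1}(I)|^2=\Big(\int_I\sum_{F_n(x)=y}\frac{dy}{|F_n'(x)|}\Big)^2\le\frac{\Pi_n}2\int_I\frac{\pi\,dy}{\sqrt{1-y^2}}=\frac{\pi^2}2\Pi_n .
$$
For the last assertion, recall that $W_j^\infty\ge W_j$ and that asymptotically almost periodic sequences are bounded.
\end{proof}

\section{Truncated Systems and the Parreau--Widom Case}

In this section and the next we assume that $\sum s_n<\infty$. Equivalently,
$$
\theta_n:=\sum_{i>n}\tau_i\longrightarrow0 .
$$
We compare our system with the truncated one in which every $T_i$ with $i>n$ is replaced by $2x^2-1$.

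To keep track of the Widom factors we renormalize $r_j$. Put
$$
U_j^{(k)}:=\big(W_j^{(k)}\big)^2r_j^{(k)}/c_k .
$$
Lemma~\ref{lrec} and \eqref{cap} show that $(W^{(k-1)}_{2j+1})^2=U_j^{(k)}(\xi_k)$, and then that
$$
U^{(k-1)}_{2j+d}=\Theta_{k,d}U_j^{(k)},\qquad d=0,1,
$$
where
$$
\Theta_{k,0}U(v):=\frac{c_{k-1}}v\big(U(T_k(v))+U(\xi_k)\big),\qquad\Theta_{k,1}U:=\frac1{\Theta_{k,0}(1/U)} .
$$
Both operators preserve order and are homogeneous of degree one. They therefore do not increase the distance
$$
D(U,V):=\sup_{v\ge1}\big|\log\big(U(v)/V(v)\big)\big| .
$$

If all $\g_i$ equal $1/4$, then $K=I$ and the $P_j$ are the Chebyshev polynomials. We mark the objects of this system with a circle. Thus
$$
U_j^\circ(v)=\frac{2\cosh((j+1)t)}{\cosh(jt)}\quad(j\ge0),\qquad r_j^\circ=U_j^\circ/4\quad(j\ge1).
$$
As $j\to\infty$, the functions $r_j^\circ$ converge pointwise on $[1,\infty)$ to $e^t/2=e_{1/2}$.

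\begin{lemma}\label{ltrunc}
For all $n,j\ge0$ we have $D(U_j^{(n)},U_j^\circ)\le3\theta_n$.
\end{lemma}

\begin{proof}
First,
$$
\frac d{dt}\log U_j^\circ=\int_j^{j+1}\Big(\tanh(xt)+\frac{xt}{\cosh^2(xt)}\Big)dx\in[0,2].
$$
Put $\beta_k:=-\log(2c_k)\ge0$. The last formula and \eqref{tprime} give
$$
D(\Theta_{k,d}U_j^\circ,U_{2j+d}^\circ)\le2\tau_k+\beta_{k-1}.
$$
Hence
$$
D\big(U^{(k-1)}_{2j+d},U^\circ_{2j+d}\big)\le D\big(U_j^{(k)},U_j^\circ\big)+2\tau_k+\beta_{k-1}.
$$
Iterate this until the lower index becomes $0$, and note that $D(U_0^{(N)},U_0^\circ)=\beta_N$. We get
$$
D(U_j^{(n)},U_j^\circ)\le2\theta_n+\sum_{k\ge n}\beta_k .
$$
Since $L_i/2=\cosh^2(\tau_i/2)\le e^{\tau_i}$, formula \eqref{cap} gives $\beta_k\le\sum_{i>k}2^{k-i}\tau_i$. So $\sum_{k\ge n}\beta_k\le\theta_n$.
\end{proof}

We also need a simple fact which holds for every $\g$ satisfying \eqref{standing}.

\begin{lemma}\label{lmodule}
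If $(a_j)$ is asymptotically limit periodic, then the frequency module of its limit is $\mathbb D$. The same holds for $(W_j)$, provided $\inf W_j>0$.
\end{lemma}

\begin{proof}
The module is a subgroup of $\mathbb D$, and every proper subgroup of $\mathbb D$ is finite. If the module were finite, the limit would be periodic. As $a_j=c_0W_j/W_{j-1}$, in either case the Jacobi matrix of $\mu$ would be a compact perturbation of a periodic one. Its essential spectrum would then have finitely many components. But this essential spectrum is the Cantor set $K(\g)$, by \cite[Theorem 2.1(i)]{AGS}.
\end{proof}

\begin{proposition}\label{pconv}
If $\sum s_n<\infty$, then conditions {\rm(b)--(f)} of Theorem~\ref{tB} hold. The sequences $(a_j)$ and $(W_j)$ are asymptotically limit periodic with frequency module $\mathbb D$, and $(a_j)$ is not almost periodic.
\end{proposition}

\begin{proof}
Write $\lambda(U):=\lim_{v\to\infty}U(v)/v$, so that $W_j^2=c_0\lambda(U_j)$. If $0<\lambda(U)<\infty$, then
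\begin{equation}\label{lam}
\lambda(\Theta_{k,0}U)=c_{k-1}L_k\lambda(U),\qquad\lambda(\Theta_{k,1}U)=U(\xi_k)/c_{k-1}.
\end{equation}
Fix $n$ and $0\le i<2^n$, and let $\Theta:=\Theta_{1,d_1}\circ\dots\circ\Theta_{n,d_n}$, where the $d_k$ are the digits of $i$. By Lemma~\ref{ltrunc},
$$
\big|\log W^2_{i+2^nS}-\log\big(c_0\lambda(\Theta U_S^\circ)\big)\big|\le3\theta_n\qquad(S\ge0).
$$
The functions $U_S^\circ$ converge pointwise to $2e^t$, and $\lambda(U_S^\circ)=4$ for $S\ge1$. So, by \eqref{lam}, $\lambda(\Theta U_S^\circ)$ has a finite positive limit as $S\to\infty$. We thus obtain a $2^n$--periodic sequence $y^n$ with
$$
\limsup_{j\to\infty}|\log W_j^2-y_j^n|\le3\theta_n .
$$
By periodicity, $\sup_j|y^n_j-y^m_j|\le3\theta_n+3\theta_m$. Hence the sequences $y^n$ converge uniformly, and $(\log W_j)$ is asymptotically limit periodic. Therefore $(W_j)$ and $(a_j)=(c_0W_j/W_{j-1})$ are asymptotically limit periodic and bounded away from $0$ and $\infty$. This proves (c), (d) and (f), and Lemma~\ref{lmodule} identifies the modules.

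Christiansen, Simon and Zinchenko \cite{CSZ} proved that for a Parreau--Widom subset of $\mathbb R$ one has $W_j^\infty\le2e^{G}$, where $G$ is the sum of the critical values of the Green function. Together with \eqref{PW}, this gives (e).

For (b), let $\nu$ be the arcsine distribution on $I$. The image under $T$ of its restriction to $T^{-1}(I)$ has density $\pi^{-1}((1-y)(y+\xi))^{-1/2}$, so this image is at most $\nu$. Splitting $I\setminus K^{(k)}$ according to the first visit to a hole, we find
$$
\nu(I\setminus K^{(k)})\le\sum_{n>k}\nu\big((-s_n,s_n)\big),
$$
which is less than $1$ for large $k$. So $K^{(k)}$ has positive length, and so does its preimage $K(\g)$.

Finally, suppose that $(a_j)$ is almost periodic. Then it coincides with its limit periodic limit, so $a_{2^n+1}\to a_1$. But \eqref{aformula} gives $a_{2^n}^2+a_{2^n+1}^2=a_1^2$. Hence $a_{2^n}\to0$, contrary to (c).
\end{proof}

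\section{The Smallest Coefficients}

It remains to prove the last assertion of Theorem~\ref{tB} when $\sum s_n<\infty$. For a function $w$ put $w^*:=\id-w$. Let $\mathcal W$ be the class of positive, nonincreasing, continuous functions $w$ on $[1,\infty)$, differentiable on $(1,\infty)$, such that
$$
w(1)\le1/2,\qquad ww^*\text{ is nonincreasing},\qquad ww^*\ge w(1)^2 .
$$
The function $h/2$ belongs to $\mathcal W$, because $(h/2)^*=e_{1/2}$ and the product of the two is $1/4$.

\begin{lemma}\label{lW}
Let $w\in\mathcal W$ and $\xi\ge1$. Then $A_\xi w\in\mathcal W$. If $r$ is nondecreasing and $w\le r\le w^*$, then both $A_\xi r$ and $B_\xi r$ lie between $A_\xi w$ and $(A_\xi w)^*$.
\end{lemma}

\begin{proof}
Put $p:=ww^*$, $y:=T(v)$, and
$$
\alpha:=w(y)+w(\xi),\qquad\beta:=w^*(y)+w^*(\xi).
$$
Then $\alpha+\beta=Lv^2$, so
$$
A_\xi w=\frac{v\alpha}{\alpha+\beta},\qquad(A_\xi w)^*=A_\xi w^*=\frac{v\beta}{\alpha+\beta}.
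$$
The product of these two functions is $\tilde p:=L^{-1}(1/\alpha+1/\beta)^{-1}$. Clearly $A_\xi w$ is positive and nonincreasing, and $A_\xi w(1)\le1/2$.

The function $\tilde p$ is nonincreasing if $-w'(y)\beta^2\ge(w^*)'(y)\alpha^2$. Since $p'\le0$, we have $-w'\ge(w^*)'w/w^*$, and $(w^*)'>0$. So it suffices to check that $\beta\sqrt{w(y)/w^*(y)}\ge\alpha$. Now
$$
w(\xi)\le w(1)\le\sqrt{p(y)}\le\sqrt{p(1)}\le w^*(1)\le w^*(\xi),
$$
and therefore
$$
\beta\sqrt{\frac{w(y)}{w^*(y)}}=\sqrt{p(y)}+\frac{w^*(\xi)}{\sqrt{p(y)}}\,w(y)\ge w(\xi)+w(y)=\alpha .
$$
As $p$ is bounded, $w$ tends to $0$ at infinity, so $\inf\tilde p=w(\xi)/L$. This is at least $(A_\xi w(1))^2$, because
$$
(w(1)+w(\xi))^2\le p(\xi)+w(\xi)+w(\xi)^2=Lw(\xi).
$$
Thus $A_\xi w\in\mathcal W$.

The bounds for $A_\xi r$ follow from positivity of $A_\xi$. For $B_\xi r$, let $x_1\le x_2$ be the numbers $y$ and $\xi$ in increasing order. The two required bounds together say that $r(x_1)/r(x_2)\ge\alpha/\beta$. We have $r(x_1)/r(x_2)\ge w(x_1)/w^*(x_2)$, and
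$$
w(x_1)\beta-w^*(x_2)\alpha=p(x_1)-p(x_2)\ge0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
By Propositions~\ref{pdiv} and~\ref{pconv}, we only have to show that $\limsup a_{2^m}\le\liminf a_j$ when $\sum s_n<\infty$.

Fix $n\ge2$, and let $\hat r_j$ be the function $r_j^{(1)}$ of the truncated sequence $(\xi_1,\dots,\xi_n,1,1,\dots)$. By Lemmas~\ref{ltrunc} and~\ref{lcontr},
$$
\Delta(r_j^{(1)},\hat r_j)\le\delta_n:=e^{6\theta_n}-1 .
$$
Let $j\to\infty$ within a residue class modulo $2^{n-1}$. Then $\hat r_j$ converges pointwise to the image of $e_{1/2}$ under a composition of operators $A$ and $B$ with parameters $\xi_2,\dots,\xi_n$. All the intermediate images are nondecreasing, being limits of nondecreasing functions. By Lemma~\ref{lW}, the limit of $\hat r_j$ lies between
$$
w:=A_{\xi_2}\cdots A_{\xi_n}(h/2)
$$
and $w^*$. For the class of $0$ it equals $w^*$. So \eqref{aformula} and \eqref{Dpoint} give
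$$
\liminf_{j\to\infty}a_j^2\ge\frac{w(\xi_1)}{L_1}-\delta_n,\qquad\limsup_{m\to\infty}a_{2^m}^2\le\frac{w(\xi_1)}{L_1}+\delta_n .
$$
Since $\delta_n\to0$, the theorem follows.
\end{proof}

\begin{remark}\label{rC1}
For $\xi_1=\xi_2=1$ and $\xi_3=2$, Lemma~\ref{lrec} gives $a_2^2=1/4$ and $a_4^2=1/3$. By continuity, $a_2<a_4$ also when $\xi_1$ and $\xi_2$ are slightly larger than $1$. So the first half of (C1) fails.
\end{remark}

\section{Endpoint Estimates and Limit Periodicity}

By Lemma~\ref{lcontr}, each digit $1$ produces a definite contraction as long as the values $r_j(1)$ stay away from $0$. We now show that they do so when all the maps are close to the critically finite one.

\begin{lemma}\label{lend}
There is an absolute constant $\xi_*>1$ such that if $\xi_n\le\xi_*$ for all $n$, then $r_j(1)\ge1/5$ for all $j$.
\end{lemma}

\begin{proof}
Put $\sigma(v):=1-v^{-2}$. We show that every $r=r_j^{(k)}$ satisfies
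\begin{equation}\label{holder}
r(v)\le r(1)\,v\big(1+4\sigma(v)^{1/4}\big).
\end{equation}
The lemma then follows on letting $v\to\infty$. Since $\id$ satisfies \eqref{holder}, it is enough to pass from $r=r_j^{(k)}$ to $A_\xi r$ and $B_\xi r$.

Let $y:=T(v)$. Then $y-1=Lv^2\sigma(v)$, $y\ge v^2$, and $2v^2\le y+1\le\min\{Lv^2,2y\}$. Hence
$$
\sigma(y)\le(Lv^2/y)^2\sigma(v),\qquad\sigma(y)\le2L\sigma(v).
$$
Put $Y:=r(y)/r(1)\ge1$ and $Z:=r(\xi)/r(1)$. By Lemma~\ref{lapriori}, $Z\ge\xi$. Therefore
$$
\frac{A_\xi r(v)}{vA_\xi r(1)}=\frac{Y+Z}{v^2(1+Z)}\le\frac{Y+\xi}{Lv^2}\le1+\frac{4y}{Lv^2}\sigma(y)^{1/4}\le1+4\sigma(v)^{1/4}.
$$

The function $\varphi(x):=(x-1)/(x+1)$ is increasing and satisfies $\varphi(xx')\le\varphi(x)+\varphi(x')$ for $x,x'\ge1$. So
\begin{align*}
\frac{B_\xi r(v)}{vB_\xi r(1)}-1&=\frac{Z(Y-1)}{Y+Z}\le Z\varphi(Y)\le Z\Big(\frac L2\sigma(v)+2\sigma(y)^{1/4}\Big)\\
&\le\xi\big(1+4\sigma(\xi)^{1/4}\big)\Big(\frac L2+2(2L)^{1/4}\Big)\sigma(v)^{1/4}.
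\end{align*}
As $\xi\to1$, the coefficient of $\sigma(v)^{1/4}$ tends to $1+2\sqrt2<4$. Choose $\xi_*$ so that it is at most $4$ on $[1,\xi_*]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
The case $\sum s_n<\infty$ is covered by Proposition~\ref{pconv}. Assume that $\sum s_n=\infty$. By \eqref{afromr}, \eqref{Dpoint} and Lemma~\ref{lmodule}, it suffices to prove that
\begin{equation}\label{goal}
\sup\{\Delta(r_j,r_{j'}):j\equiv j'\ (\mathrm{mod}\ 2^n)\}\longrightarrow0\qquad(n\to\infty).
\end{equation}
Choose $k_0$ with $\xi_k\le\xi_*$ for $k>k_0$. By Lemmas~\ref{lend} and~\ref{lapriori}, $v/5\le r_i^{(k)}(v)\le v$ for all $k\ge k_0$ and all $i$. Fix $m\ge1$, and let $j\equiv j'$ modulo $2^n$, where $n>k_0$.

Suppose that at least $m$ of the common digits $d_{k_0+1},\dots,d_n$ equal $1$. Since $\Delta(r^{(n)}_{j_n},r^{(n)}_{j'_n})\le24$, Lemma~\ref{lcontr} gives $\Delta(r_j,r_{j'})\le24(4/5)^m$.

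Otherwise the zeros among these digits form at most $m$ runs. For large $n$, one of the runs, say $d_{k+1},\dots,d_l$, satisfies
$$
\sum_{k<i\le l}s_i\ge M_n:=\frac1m\sum_{k_0<i\le n}s_i-1 .
$$
Note that $M_n\to\infty$. By \eqref{run}, both $r^{(k)}_{j_k}(v)/v$ and $r^{(k)}_{j'_k}(v)/v$ lie in $[1-2e^{-M_n},1]$. So Lemma~\ref{lcontr} gives $\Delta(r_j,r_{j'})\le(1-2e^{-M_n})^{-2}-1$.

Letting first $n\to\infty$ and then $m\to\infty$, we obtain \eqref{goal}.
\end{proof}

For a general sequence $\g$ there is no uniform bound at the endpoint. A bound on average is enough for Theorem~\ref{tD}.

\begin{proof}[Proof of Theorem~\ref{tD}]
By Proposition~\ref{pconv} we may assume that $\sum s_n=\infty$. We regard the digits as independent fair coin tosses. The probability of an event depending on finitely many digits is then the density of the corresponding set of integers.

Suppose that the $k$th digit of $j$ is $0$. Then
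$$
v-r^{(k-1)}_{j_{k-1}}(v)\le\frac{1/T_k(v)+1/\xi_k}{L_kv}\le\frac1{\xi_kv},
$$
so $r^{(k-1)}_{j_{k-1}}(v)/v\ge1-1/\xi_k\ge\ep_k$. Let $i$ be the remainder of $j$ modulo $2^{k-1}$, and put $Q_l:=r^{(l-1)}_{i_{l-1}}(1)$ for $1\le l\le k$. Since $r^{(k-1)}_{i_{k-1}}=\id$, Lemma~\ref{lcontr} gives
\begin{equation}\label{Xk}
\Delta(r_i,r_j)\le X_k:=(\ep_k^{-1}-1)\prod_{l<k,\ d_l=1}(1-Q_l).
\end{equation}
The random variable $X_k$ depends only on $d_1,\dots,d_{k-1}$.

We claim that $X_k\to0$ in probability along a subsequence. This is clear if $\limsup\ep_k=1$. Otherwise $\log L_l\le C$ for some $C$ and all $l$. Evaluating \eqref{prod} at $v=1$, we get
$$
\mathbb E(-\log Q_l)=\tfrac12\big(\mathbb E(-\log Q_{l+1})+\log L_l\big),\qquad Q_k=1 .
$$
Hence $\mathbb E(-\log Q_l)\le C$ for all $l$. Let $M>0$. By Markov's inequality, outside an event of probability $4C/M$, at most $k/4$ of the indices $l$ have $Q_l<e^{-M}$. With probability tending to $1$, at least $k/3$ of the digits $d_1,\dots,d_{k-1}$ equal $1$. When both of these things happen,
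$$
X_k\le\ep_k^{-1}(1-e^{-M})^{k/12}.
$$
Since $\sum s_k=\infty$, we have $\ep_k\ge k^{-4}$ for infinitely many $k$. As $M$ is arbitrary, the claim follows.

Now let $\eta>0$. Choose $N$ with $2^{-N}<\eta$, and then $k_1<\dots<k_N$ such that $\mathbb P(X_{k_p}>\eta)<\eta/N$ for each $p$. Outside an event of probability $2\eta$, there is a $p$ with $d_{k_p}=0$ and $X_{k_p}\le\eta$. By \eqref{Xk} and \eqref{Dpoint}, $r_j(1)$ is therefore within $\eta$ of a $2^{k_N}$--periodic sequence with values in $[0,1]$, except on a set of density at most $2\eta$. By \eqref{afromr}, $a_{j+1}$ is a uniformly continuous function of $r_j(1)$ and $r_{j+1}(1)$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Failure of Asymptotic Almost Periodicity}

We now prove Theorem~\ref{tA}. The construction exploits the behavior of the operators $A_1$ and $B_1$ of the critically finite map. It is the same phenomenon that underlies the sieved polynomials of \cite{AAA}.

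Let $\mathcal R$ be the class of continuous functions $r$ on $[1,\infty)$ which are positive on $(1,\infty)$ and satisfy $r(v)/v\to1$ as $v\to\infty$. The value $r(1)=0$ is allowed. This class contains $\id$ and every $e_q$. It is preserved by $A_\xi$ for $\xi\ge1$ and by $B_\xi$ for $\xi>1$. It also contains $B_1r$ whenever $r\in\mathcal R$ and $r(1)>0$.

\begin{lemma}\label{lsieve}
Let $r\in\mathcal R$ and $q:=r(1)$. Then $A_1r(1)=q$, and $A_1^mr\to e_q$ pointwise as $m\to\infty$. If $q>0$, then $B_1r(1)=1/2$.
\end{lemma}

\begin{proof}
The values at $1$ are read off from the definitions. Next, $A_1e_q=e_q$, because
$$
\frac{\sinh2t+qe^{-2t}+q}{2\cosh t}=\sinh t+qe^{-t}.
$$
The difference $u:=r-e_q$ vanishes at $1$ and is $o(v)$ at infinity. Hence, for $t>0$,
$$
A_1^mu(\cosh t)=u(\cosh2^mt)\,\frac{\sinh t}{\sinh2^mt}\longrightarrow0 .\qedhere
$$
\end{proof}

Thus a long run of zero digits at the critically finite parameter erases everything about $r$ except its value at the endpoint. The values $0$ and $1/2$ will be the two states of the bit that we transmit.

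By a \emph{stage} we mean a finite list $\xi_1,\dots,\xi_n\in(1,2]$, an integer $0<i<2^n$, and a functional $\Lambda$ on $\mathcal R$, with the following properties.
\begin{itemize}
\item[(S1)] $\Lambda(r)$ is a continuous function of the values of $r$ at finitely many points of $(1,\infty)$.
\item[(S2)] For every continuation of the list, $a^2_{i+2^nS}=\Lambda(r_S^{(n)})$ for all $S\ge0$.
\item[(S3)] $\Lambda(e_{1/2})-\Lambda(e_0)>1/25$.
\end{itemize}
An initial stage is given by $n=1$, $\xi_1=2$, $i=1$ and $\Lambda(r)=r(2)/3$. Indeed, (S2) is \eqref{aformula}, and the difference in (S3) equals $(2-\sqrt3)/6>1/25$.

\begin{proposition}\label{pstage}
Let a stage and an integer $p\ge1$ be given. Then there is a stage whose list properly extends the given one, and there are integers $d\ge1$ and $J>2^pd$, such that for every continuation of the new list
\begin{equation}\label{sep}
a^2_{J+kd}-a_J^2>1/25\qquad\text{for all }0<k<2^p .
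\end{equation}
\end{proposition}

\begin{proof}
By (S1) and (S3) there is $\delta>0$ such that
\begin{equation}\label{delta}
\Lambda(e_{q'})-\Lambda(e_q)>1/25\quad\text{whenever}\quad0\le q<\delta,\ \ |q'-1/2|<\delta .
\end{equation}
We choose four parameters $\ell,\eta,m,\zeta$, in this order.

\smallskip
\emph{Choice of $\ell$.} Take $\ell\ge1$ with $(2/3)^\ell<\delta$, and put
$$
f:=B_2^\ell\,\id,\qquad g:=B_2^\ell e_{1/2},\qquad g_0:=B_2^\ell e_0 .
$$
Each function $r=B_2^k\,\id$ is one of the ratios $r_j$ of the constant sequence $\xi=2$. So $r(2)\ge3/2$ by Lemma~\ref{lapriori}, and $B_2r(1)\le\frac23r(1)$. Thus
$$
0<f(1)<\delta,\qquad g(1)>0,\qquad g_0(1)=0 .
$$

\smallskip
\emph{Choice of $\eta$.} As $\eta\searrow1$, we have $A_\eta f(1)\to f(1)$ and $B_\eta g(1)\to1/2$. Fix $\eta\in(1,2]$ so close to $1$ that
\begin{equation}\label{eta}
0<A_\eta f(1)<\delta,\qquad|B_\eta g(1)-1/2|<\delta .
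\end{equation}
Since $\eta>1$, we also have $B_\eta g_0(1)=0$.

\smallskip
\emph{Choice of $m$.} For $0\le k<2^p$ and $\zeta\ge1$, let $C_{k,\zeta}$ be the composition of $p$ operators whose $l$th factor from the left is $A_\zeta$ or $B_\zeta$, according as the $l$th digit of $k$ is $0$ or $1$. Define
$$
f_k:=A_\zeta^mC_{k,\zeta}A_\eta f,\qquad G:=A_\zeta^{m+p}B_\eta g,\qquad G_0:=A_\zeta^{m+p}B_\eta g_0 .
$$
For the moment let $\zeta=1$. By Lemma~\ref{lsieve}, the value of $C_{k,1}A_\eta f$ at $1$ is $A_\eta f(1)$ if $k=0$, and $1/2$ if $k>0$. By the same lemma, as $m\to\infty$ we have the pointwise limits
$$
f_0\to e_{A_\eta f(1)},\qquad f_k\to e_{1/2}\ \ (k>0),\qquad G\to e_{B_\eta g(1)},\qquad G_0\to e_0 .
$$
By (S1), \eqref{delta} and \eqref{eta}, we can fix $m$ so large that
\begin{equation}\label{strict}
\Lambda(f_k)-\Lambda(f_0)>1/25\quad(0<k<2^p),\qquad\Lambda(G)-\Lambda(G_0)>1/25 .
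\end{equation}

\smallskip
\emph{Choice of $\zeta$.} The functions $f_k$, $G$ and $G_0$ are jointly continuous in $(\zeta,v)\in[1,2]\times[1,\infty)$. Indeed, $A_\zeta$ always preserves joint continuity, and $B_\zeta$ is applied only to functions which are positive on all of $[1,\infty)$. So we can fix $\zeta\in(1,2]$ for which the finitely many strict inequalities \eqref{strict} still hold.

\smallskip
Append to the given list $m+p$ copies of $\zeta$, then $\eta$, and then $\ell$ copies of $2$. The new list has length $n':=n+m+p+1+\ell$. By Lemma~\ref{lrec}, for every continuation of it,
$$
f_k=r_S^{(n)}\qquad\text{with}\quad S=2^mk+2^{m+p+1}(2^\ell-1).
$$
So (S2) and \eqref{strict} give \eqref{sep} with
$$
d:=2^{n+m},\qquad J:=i+2^{p+1}(2^\ell-1)d .
$$
Finally, put
$$
i':=i+2^{n+m+p}(2^{\ell+1}-1)<2^{n'},\qquad\Lambda'(r):=\Lambda\big(A_\zeta^{m+p}B_\eta B_2^\ell r\big).
$$
Property (S1) holds for $\Lambda'$ because all the new parameters exceed $1$ and each map $T$ preserves $(1,\infty)$. Property (S2) follows from Lemma~\ref{lrec}. Since $\Lambda'(e_{1/2})=\Lambda(G)$ and $\Lambda'(e_0)=\Lambda(G_0)$, property (S3) is the last inequality in \eqref{strict}.
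\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Starting from the initial stage, apply Proposition~\ref{pstage} with $p=1,2,3,\dots$ in turn. This produces an infinite sequence $\xi_n\in(1,2]$. The corresponding numbers $\g_n=1/(2+2\xi_n)$ lie in $[1/6,1/4)$, so \eqref{standing} holds.

Put $x_j:=a_j^2$. Fix $p$, and let $J$ and $d$ be the integers obtained at the $p$th step. For $0\le k<k'<2^p$, taking $j=J-kd\ge1$ and using \eqref{sep}, we get
$$
\sup_{j\ge1}|x_{j+k'd}-x_{j+kd}|\ge x_{J+(k'-k)d}-x_J>1/25 .
$$
So for every $p$ the sequence $(x_j)$ has $2^p$ forward translates at mutual distances greater than $1/25$ in $\ell^\infty(\mathbb N)$. Its set of forward translates is therefore not precompact.

On the other hand, the forward translates of an almost periodic sequence form a precompact set, and so do those of a sequence tending to $0$. Hence $(x_j)$ is not asymptotically almost periodic. Since squaring preserves asymptotic almost periodicity, neither is $(a_j)$.
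\end{proof}

\end{document}
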